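\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{algorithm, algorithmic}
\usepackage{hyperref}
\floatname{algorithm}{IOP}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{statefn}{State Function}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rics}{\mathsf{R1CS}}
\newcommand{\qenc}{q_{\mathsf{enc}}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Round-by-round Soundness IOPs via a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

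\begin{abstract}
Minzer and Zheng [FOCS 2025] constructed an interactive oracle proof (IOP) for
$\rics$ with round-by-round soundness $2^{-\lambda}$, linear length,
$O(\log\log n)$ rounds and, for a range of security parameters, $O(\lambda)$
queries. We give a short, self-contained proof of their main theorem, including
the trade-off between length and queries. It uses polynomial interpolation, the
Johnson bound and the union bound. It needs no low-degree test and no proximity
gap or correlated agreement theorem.

The protocol follows a known recursion on tensor codes, with one change. In
place of a single random combination of the rows of an oracle, the verifier asks
for so many combinations that we can union bound over all ways of interpolating
the oracle's columns. The instance then shrinks from size $n$ to about
$n^{2/3}$, rather than $n^{1/2}$, which is still fast enough.
\end{abstract}

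\section{Introduction}

This paper concerns the following question.
\begin{center}
\emph{How much algebra is needed to check a short proof while reading almost none of it?}
\end{center}
We study it for interactive oracle proofs (IOPs)~\cite{BCS,RRR}, in which a
prover sends long strings over several rounds and the verifier reads a few of
their symbols. The notion of soundness suited to removing the interaction is
\emph{round-by-round soundness}~\cite{CCH}: a prover who starts from a false
statement is in a doomed position, and each random challenge lets it escape with
probability at most $2^{-\lambda}$. The aim is to achieve this with linear
length, few rounds and few queries.

\subsection{Prior Works}

Building on FRI~\cite{BBHR}, Arnon, Chiesa and Yogev~\cite{ACY} obtained
inverse polynomial soundness with polynomial length and $O(\log\log n)$ queries,
and STIR~\cite{STIR} obtained round-by-round soundness $2^{-\lambda}$ with
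linear length and $O(\log n+\lambda\log\log n)$ queries. Minzer and
Zheng~\cite{MZ} reduced the latter to $O(\lambda)$ for a range of $\lambda$,
using $O(\log\log n)$ rounds. Their proof rests on two substantial results: the
line versus point test at low agreement~\cite{AS,HKSS}, and the correlated
agreement theorem for Reed-Solomon codes~\cite{BCIKS}, which they extend to
Reed-Muller codes. It also uses out-of-domain samples, multivariate quotients,
sumcheck and a compiler from polynomial IOPs.

The works closest to ours reach $O(\lambda)$ queries through tensor codes and
the code switching technique of Ron-Zewi and Rothblum~\cite{RR}. Baweja, Mishra,
Mopuri and Shtepel~\cite{BMMS} reduce proximity to a tensor code to claims about
$\Theta(\lambda)$ columns, and observe that it is enough to establish a constant
fraction of these claims. TensorSwitch, by B\"unz, Fenzi, Rothblum and
Wang~\cite{BFRW}, is a polynomial commitment from tensor codes with
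$O(\log\log n)$ oracles. It takes list decoding and correlated agreement of the
underlying code as hypotheses.

The outline of our recursion (combine rows, sample columns, re-encode,
spot-check) belongs to these works and to Ligero~\cite{AHIV}, whose test for
linear constraints we also adapt. We take the use of lower rates at later levels
from~\cite{STIR,MZ}, the use of codes with linear constraints
from~\cite{WHIR}, and the treatment of quadratic equations from~\cite{GGPR}.

Our contribution is Lemma~\ref{lem:sketch}, which replaces correlated agreement
by a union bound, together with the observation that the recursion can afford
it. We have not seen this argument elsewhere. Its basic step is Freivalds'
test~\cite{Fre}. In a related spirit, Frigo and shelat~\cite{FS} (as described
in~\cite{CWYZ}) and Chiesa, Weissenberg, Yogev and Zheng~\cite{CWYZ} spend extra
randomness on polynomial coefficients in order to lower the error of correlated
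agreement.

\subsection{Main Result}

\paragraph{The $\rics$ problem:} An instance of size $n$ over a field $\F$ is a
triple of matrices $A,B,C\in\F^{n\times n}$. It is satisfiable if some
$z\in\F^n$ has $z_1=1$ and $(Az)_i(Bz)_i=(Cz)_i$ for all $i$.

\medskip
We reprove the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{MZ}}]\label{thm:mz}
Let $\F_q$ and $\F_{\qenc}$ be subfields of a field $\F_{q'}$ of characteristic
$2$, where
\[
q,\ \qenc\ge 2n^{1/3}
\qquad\text{and}\qquad
q'\ge 2^{\lambda+10}\cdot\max(q,\qenc)^4/n^{2/3}.
\]
Then $\rics$ instances of size $n$ over $\F_{q'}$ have an IOP with these
properties.
\begin{itemize}
\item Completeness: perfect.
\item Round-by-round soundness: $2^{-\lambda}$.
\item Initial state: doomed exactly for the unsatisfiable instances.
\item Round complexity: $O(\log\log n)$.
\item Query complexity:
$O\Big(\ceil{\frac{\lambda}{\log(q/n^{1/3})}}
+\ceil{\frac{\lambda}{\log(\qenc/n^{1/3})}}^2\log\log n\Big)$.
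\item Alphabet size: $q'$.
\item Length: $O(q^3+\qenc^2)$.
\end{itemize}
\end{thm}

\begin{remark}
We have made two conventions of~\cite{MZ} explicit. First, the hypothesis there
is $q,\qenc\ge\Omega(n^{1/3})$, and the construction needs a constant larger
than our $2$. Second, the two ratios count repetitions and so are rounded up.
Without rounding the bound would tend to $0$ as the fields grow, and the
protocol of~\cite{MZ} makes at least one query at each level of its recursion.
\end{remark}

The subfields and the characteristic play no role in our proof. It is easier to
fix a length budget $N$ and prove the following statement, in which the square
also disappears.

\begin{thm}\label{thm:main}
Let $N\ge4n$ and $\lambda\le\sqrt n\log N$, and let $\F$ be a finite field with
$|\F|\ge\max(N,2^\lambda)$. Then $\rics$ instances of size $n$ over $\F$ have an
IOP over the alphabet $\F$ with these properties.
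\begin{itemize}
\item Completeness: perfect.
\item Round-by-round soundness: $2^{-\lambda}$.
\item Initial state: doomed exactly for the unsatisfiable instances.
\item Round complexity: $O(\log\log n)$.
\item Query complexity:
$O\Big(\ceil{\frac{\lambda}{\log(N/n)}}+\ceil{\frac{\lambda}{\log N}}\log\log n\Big)$.
\item Length: $O(N)$.
\end{itemize}
\end{thm}

For $\lambda>\sqrt n\log N$, the query bound of Theorem~\ref{thm:mz} allows the
verifier to read a whole assignment, so nothing is lost by excluding this range.
Two settings of $N$ are of particular interest.

\paragraph{Linear length:} With $N=4n$, the verifier makes
$O(\lambda+\log\log n)$ queries for every $\lambda\le\sqrt n\log n$.

\paragraph{Polynomially small soundness:} With $N=n^2$ and
$\lambda=\ceil{2\log n}$, the verifier makes $O(\log\log n)$ queries. A union
bound over the rounds gives standard soundness $1/n$ for large $n$, as
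in~\cite{ACY} and~\cite[Theorem 1.3]{MZ}.

\subsection{Proof Overview}

\subsubsection{Reducing to Linear Equations}
A string sent by the prover is close to the encodings of only a few vectors,
which form its list. Given two strings and a system of linear equations, we want
to verify that some pair of vectors from the two lists solves the system. We
call this \emph{opening} the strings. Two rounds reduce $\rics$ to a single
opening.

\subsubsection{Shrinking an Opening}
Encode a vector of length $m=kd$ as the table of a bivariate polynomial with
degrees below $k$ and $d$. The correct content of column $y$ is then described
by a vector $W(y)$ of length $O(k)$, which depends on $y$ as a polynomial of
degree less than $d$.

The verifier sends a random matrix $H$ with $s$ rows. The prover encodes $HW$,
together with a second polynomial that accounts for the equations. The verifier
then picks $T$ columns, the prover encodes their contents, and the verifier
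reads one entry of each column. All remaining checks are linear in the two newly
encoded vectors. This is again an opening, now for length $O(sd+Tk)$.

\subsubsection{Avoiding Correlated Agreement}
Decode each column to a short list of candidates, at most $N$ in total. Suppose
that in many columns, the polynomial which the prover claims to be $HW$ equals
$Hu$ for a candidate $u$. We need these candidates to lie on one polynomial of
degree less than $d$. For $s=1$ this is the kind of conclusion that correlated
agreement theorems provide.

Instead, interpolate through $d$ of these candidates. Any other one differs from
the interpolant by a vector in the kernel of $H$. This vector is determined by
$d+1$ candidates, so it lies in a set of size $N^{d+1}$ that was fixed before
$H$ was drawn. Once $|\F|^s$ is well above $N^{d+1}$, the kernel is unlikely to
contain any nonzero vector of that set. The price is that $s$ may be as large as
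about $d$. Taking $d\approx m^{1/3}$ and $k\approx m^{2/3}$ gives new length
about $m^{2/3}$, so $O(\log\log n)$ levels suffice.

\subsection{Discussion}

\subsubsection{Proofs of Proximity}
The route in~\cite{MZ} passes through IOPs of proximity for Reed-Solomon and
Reed-Muller codes. Here they come as a by-product, for every linear code.

\begin{cor}\label{cor:iopp}
Let $n,N,\lambda,\F$ be as in Theorem~\ref{thm:main}, let
$\mathcal C\subseteq\F^\ell$ be a linear code of dimension $n$, and let
$0<\eps<1$. There is an IOP with oracle input $f\in\F^\ell$ that has perfect
completeness for $f\in\mathcal C$ and round-by-round soundness $2^{-\lambda}$.
Its initial state is doomed exactly when $f$ has agreement at most $\eps$ with
every codeword. It makes $\ceil{10\lambda/\log(1/\eps)}$ queries to $f$, and its
rounds, other queries and length are as in Theorem~\ref{thm:main}.
\end{cor}

\subsubsection{Efficiency}
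Theorem~\ref{thm:mz} does not address running times. Our $\rics$ verifier reads
the instance and runs in time polynomial in $n$ and $\log|\F|$. Given an
assignment, the honest prover runs in time polynomial in $N$ and $\log|\F|$. We
make no claim of sublinear verification or of practicality, and the constants
were chosen only to keep the calculations short.

\section{Preliminaries}

Logarithms are in base $2$, the parameters $\lambda\ge1$, $n\ge4$ and $N$ are
integers, and $O(\cdot)$ hides absolute constants.

\subsection{The Interactive Oracle Proofs Model}
In each round of an IOP the prover sends a string over $\F$ and the verifier
replies with a uniformly random challenge. Either message may be empty. The
length is the total number of symbols the prover sends, and the query complexity
is the number of these that the verifier reads. Completeness is perfect if the
honest prover is always accepted on valid inputs.

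\begin{definition}
A \emph{state function} labels each transcript, consisting of the input and some
number of full rounds, as doomed or not doomed. An IOP has \emph{round-by-round
soundness} $2^{-\lambda}$ if it has a state function such that:
\begin{itemize}
\item for every doomed transcript and every next prover message, the next
challenge leads to a transcript that is not doomed with probability at most
$2^{-\lambda}$;
\item a finished transcript is doomed exactly when the verifier rejects.
\end{itemize}
The \emph{initial state} is the label of the input alone.
\end{definition}

Each of our protocols ends by calling another one, on an input determined by the
transcript. From the moment of the call we use the state function of the called
protocol, so only the earlier rounds need to be analyzed.

\subsection{Distance and List Decoding}
The \emph{agreement} of two functions on a finite set is the fraction of points
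at which they are equal. Two distinct polynomials of degree less than $k$ in $x$
and less than $d$ in $y$ have agreement at most $k/|X|+d/|Y|$ on a grid
$X\times Y\subseteq\F^2$. Indeed, their difference becomes the zero polynomial
in $x$ for fewer than $d$ values of $y$, and has fewer than $k$ roots for each
other value. We also use a weak form of the Johnson bound.

\begin{lemma}\label{lem:johnson}
Let $K$ be a positive integer, and consider a family of functions with pairwise
agreement at most $1/(2K^2)$. Then any function $f$ has agreement at least $1/K$
with fewer than $2K$ members of the family.
\end{lemma}
\begin{proof}
Otherwise take $2K$ such members and the sets on which they equal $f$. By
inclusion-exclusion, the union of these sets has density at least
$2K\cdot\frac1K-\binom{2K}{2}\frac{1}{2K^2}>1$.
\end{proof}

\section{Commitments with Linear Openings}\label{sec:commit}

Throughout this section $n,N,\lambda,\F$ are as in Theorem~\ref{thm:main}, and
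we set $t=\ceil{\lambda/\log N}$. Thus
\begin{equation}\label{eq:t}
t=O(\sqrt n)\qquad\text{and}\qquad N^t\le 2^\lambda N\le|\F|^2 .
\end{equation}

\begin{definition}
A \emph{commitment scheme} for $\F^m$ consists of an encoding
$\Enc\colon\F^m\to\F^\ell$, a set $\List(f)\subseteq\F^m$ of size at most
$2^{9\lambda}$ for each $f\in\F^\ell$, and an IOP called the \emph{opening},
with the following properties.
\begin{itemize}
\item Input: oracles $f_1,f_2\in\F^\ell$, and an explicit system $\Eq$ of (possibly
inhomogeneous) linear equations in unknowns $w_1,w_2\in\F^m$.
\item Completeness: perfect whenever $f_1=\Enc(w_1)$ and $f_2=\Enc(w_2)$ for a
solution $(w_1,w_2)$ of $\Eq$.
\item Round-by-round soundness: $2^{-\lambda}$.
\item Initial state: doomed exactly when no pair in
$\List(f_1)\times\List(f_2)$ solves $\Eq$.
\end{itemize}
The rounds, queries and length of the scheme are those of the opening, with
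$f_1,f_2$ counted as prover messages in the queries and the length.
\end{definition}

No cryptography is involved, and the lists appear only in the analysis. A scheme
for $\F^m$ also serves shorter vectors: pad them with zeros, and delete the
extra coordinates from the members of each list.

The \emph{trivial scheme} has $\Enc(w)=w$ and $\List(f)=\{f\}$, and its verifier
reads $f_1,f_2$ and checks $\Eq$. It uses no rounds, and has $2m$ queries and
length $2m$. All our other schemes come from it by repeating the following step.

\begin{lemma}\label{lem:step}
Let $r\ge1$ and $16\le Q\le16^\lambda$ be integers with $2Q^6tr^2\le N$, and set
\[
T=\ceil{40\lambda/\log Q},\qquad m'=(15t+2T)r^2 .
\]
A commitment scheme $(\Enc',\List')$ for $\F^{m'}$ yields one for $\F^{tr^3}$,
with $3$ more rounds, $2T$ more queries, and additional length $2Q^{10}tr^3$.
\end{lemma}

We prove this in Sections~\ref{sec:setup}--\ref{sec:rbr}, and iterate it in
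Section~\ref{sec:iterate}.

\subsection{Set-up}\label{sec:setup}
Put $k=r^2$, $d=tr$ and $s=5r$. Fix $X,Y\subseteq\F$ with $|X|=Q^5k$ and
$|Y|=Q^5d$; both sizes are at most $N\le|\F|$.

\paragraph{The encoding:} View $w\in\F^{kd}$ as a polynomial of degree less than
$k$ in $x$ and less than $d$ in $y$. Let $\Enc(w)$ be its table on $X\times Y$,
of length $Q^{10}tr^3$. Let $\List(f)$ be the set of $w$ for which $\Enc(w)$ has
agreement at least $1/Q^2$ with $f$. Distinct encodings have agreement at most
$2/Q^5\le1/(2Q^4)$, so Lemma~\ref{lem:johnson} gives
$|\List(f)|<2Q^2\le2^{9\lambda}$.

\paragraph{Columns:} View $u\in\F^{2k}$ as a pair of polynomials in $x$ of
degree less than $k$, and write $u[x]\in\F^2$ for its value at $x$. Grouping by
powers of $y$ identifies a pair $(w_1,w_2)$ with a polynomial
\[
W(y)=\sum_{a=0}^{d-1}W_a\,y^a,\qquad W_a\in\F^{2k},
\]
in such a way that $W(y)[x]=(w_1(x,y),w_2(x,y))$. Given the input oracles, write
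$f=(f_1,f_2)\colon X\times Y\to\F^2$, and for $y\in Y$ define
\[
\Col(y)=\Big\{u\in\F^{2k}\;:\;\Pr_{x\in X}\big[u[x]=f(x,y)\big]\ge1/Q\Big\}.
\]
Distinct vectors $u$ have agreement at most $1/Q^5$ on $X$, so
Lemma~\ref{lem:johnson} gives $|\Col(y)|<2Q$. A \emph{candidate} is a pair
$(y,u)$ with $u\in\Col(y)$. There are at most $2Q|Y|\le N$ candidates.

\paragraph{The equations:} If $\Eq$ has $e$ equations, write it as
$\sum_aM_aW_a=b$ with $M_a\in\F^{e\times2k}$ and $b\in\F^e$. Set
$M(y)=\sum_aM_ay^{d-1-a}$. Then $\sum_aM_aW_a$ is the coefficient of $y^{d-1}$
in $M(y)W(y)$.

\subsection{Sketches}
The verifier begins by sending uniformly random matrices $H\in\F^{s\times2k}$
and $R\in\F^{s\times e}$.

\begin{definition}
A \emph{sketch} is a pair $(V,G)$ of polynomials in $y$ with coefficients in
$\F^s$, where $\deg V<d$ and $\deg G<2d$. It is \emph{valid} if the coefficient
of $y^{d-1}$ in $G$ is $Rb$. A vector $u\in\F^{2k}$ \emph{matches} it at
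$y\in Y$ if
\[
Hu=V(y)\qquad\text{and}\qquad RM(y)u=G(y).
\]
The sketch \emph{explains} $y$ if some $u\in\Col(y)$ matches it at $y$.
\end{definition}

If $W$ solves $\Eq$, then $(HW,RMW)$ is a valid sketch, and $W(y)$ matches it at
every $y$. The next lemma is a converse, and is the core of the paper.

\begin{lemma}\label{lem:sketch}
Suppose no pair in $\List(f_1)\times\List(f_2)$ solves $\Eq$. Then with
probability at least $1-2^{-\lambda}$ over $H$ and $R$, every valid sketch
explains fewer than $|Y|/Q$ points of $Y$.
\end{lemma}
\begin{proof}
We define two sets of vectors, neither of which depends on $H$ or $R$.
\begin{itemize}
\item A \emph{violation} is a vector $\sum_aM_aW_a-b$ with
$W\in\List(f_1)\times\List(f_2)$. Violations are nonzero by assumption, and
there are at most $4Q^4\le N$ of them.
\item Take candidates $(y_0,u_0),\dots,(y_d,u_d)$ with distinct $y_i$, and let
$W$ be the polynomial of degree less than $d$ with $W(y_i)=u_i$ for
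$1\le i\le d$. We call $u_0-W(y_0)$ a \emph{defect}. There are at most $N^{d+1}$
defects.
\end{itemize}
A random matrix with $s$ rows sends a fixed nonzero vector to zero with
probability $|\F|^{-s}$. By~\eqref{eq:t}, the probability that $R$ sends a
violation to zero, or $H$ sends a nonzero defect to zero, is therefore at most
\[
2N^{tr+1}\,|\F|^{-5r}\le|\F|^{2r+2-5r}\le|\F|^{-1}\le2^{-\lambda}.
\]

Assume that neither happens, and suppose that a valid sketch $(V,G)$ explains a
set $S\subseteq Y$ with $|S|\ge|Y|/Q\ge2d$. For each $y\in S$ choose a matching
$u_y\in\Col(y)$. Let $W$ be the polynomial of degree less than $d$ with
$W(y)=u_y$ at some $d$ points of $S$. The polynomials $HW$ and $V$ agree at
these points, so $HW=V$. For any other $y\in S$, the vector $u_y-W(y)$ is a
defect, and
\[
H\big(u_y-W(y)\big)=V(y)-V(y)=0 .
\]
Hence $W(y)=u_y$ for all $y\in S$.

It follows that $W(y)[x]=f(x,y)$ on at least a $1/Q^2$ fraction of $X\times Y$,
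so $W\in\List(f_1)\times\List(f_2)$. It also follows that $RMW$ and $G$ agree on
$S$. Both have degree less than $2d$, so they are equal. Comparing their
coefficients of $y^{d-1}$ gives $R\sum_aM_aW_a=Rb$. Thus $R$ sends a violation
to zero, a contradiction.
\end{proof}

\subsection{The Opening Protocol}
A sketch consists of $3sd=15tr^2$ field elements, and $T$ vectors in $\F^{2k}$
consist of $2Tr^2$. After padding, either can be encoded by $\Enc'$.

\begin{algorithm}[H]
\caption{The opening for $\F^{tr^3}$, on input $f_1,f_2,\Eq$}\label{iop:open}
\begin{algorithmic}[1]
\STATE \textbf{V:} Send random $H\in\F^{s\times2k}$ and $R\in\F^{s\times e}$.
\STATE \textbf{P:} Send $f'_1$. The honest prover sends $\Enc'(HW,RMW)$.
\STATE \textbf{V:} Send independent random $y_1,\dots,y_T\in Y$.
\STATE \textbf{P:} Send $f'_2$. The honest prover sends $\Enc'(W(y_1),\dots,W(y_T))$.
\STATE \textbf{V:} Send independent random $x_1,\dots,x_T\in X$, and read each $f(x_j,y_j)$.
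\STATE \textbf{P + V:} Run the opening of the scheme for $\F^{m'}$ on $f'_1,f'_2$
and the following system $\Eq'$, whose unknowns are a sketch $(V,G)$ and a tuple
$(u_1,\dots,u_T)$:\\
\quad (a) $(V,G)$ is valid;\\
\quad (b) $u_j$ matches $(V,G)$ at $y_j$, for every $j$;\\
\quad (c) $u_j[x_j]=f(x_j,y_j)$, for every $j$.
\end{algorithmic}
\end{algorithm}

Conditions (a)--(c) are linear equations in the unknowns, and the honest
prover's vectors satisfy them. Completeness therefore follows from that of the
smaller scheme. Before step 6 there are three rounds and $2T$ queries. The only
strings not already counted in the smaller scheme are $f_1$ and $f_2$. This
gives the costs stated in Lemma~\ref{lem:step}.

\subsection{Round-by-round Soundness for Lemma~\ref{lem:step}}\label{sec:rbr}
Note that $Q^{-T/4}\le2^{-10\lambda}$ by the choice of $T$.

\begin{statefn}\label{st:one}
After step 1, the state is doomed exactly when every valid sketch explains fewer
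than $|Y|/Q$ points of $Y$.
\end{statefn}

The soundness of the first round is Lemma~\ref{lem:sketch}.

\begin{statefn}\label{st:two}
After step 3, the state is doomed exactly when every valid sketch in
$\List'(f'_1)$ explains $y_j$ for fewer than $T/2$ indices $j$.
\end{statefn}

\begin{claim}
If State~\ref{st:one} is doomed, then for any $f'_1$, State~\ref{st:two} is
doomed with probability at least $1-2^{-\lambda}$.
\end{claim}
\begin{proof}
A fixed valid sketch explains each $y_j$ independently with probability less
than $1/Q$. So it does so for at least $T/2$ indices with probability at most
$2^TQ^{-T/2}\le Q^{-T/4}\le2^{-10\lambda}$, using $Q\ge16$. Take a union bound
over the at most $2^{9\lambda}$ members of $\List'(f'_1)$.
\end{proof}

After step 5 we use the initial state of the smaller scheme, which is doomed
exactly when no pair in $\List'(f'_1)\times\List'(f'_2)$ solves $\Eq'$.

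\begin{claim}
If State~\ref{st:two} is doomed, then for any $f'_2$, the state after step 5 is
doomed with probability at least $1-2^{-\lambda}$.
\end{claim}
\begin{proof}
Conditions (a) and (b) do not involve $x_1,\dots,x_T$. Fix a pair from the two
lists that satisfies them. Its sketch is valid, so for more than $T/2$ indices
$j$ it does not explain $y_j$. For these indices, (b) forces
$u_j\notin\Col(y_j)$, and so $u_j[x_j]=f(x_j,y_j)$ with probability less than
$1/Q$. The $x_j$ are independent, so (c) holds with probability at most
$Q^{-T/2}\le2^{-20\lambda}$. Take a union bound over the at most $2^{18\lambda}$
pairs.
\end{proof}

This completes the proof of Lemma~\ref{lem:step}.

\subsection{Iterating the Construction}\label{sec:iterate}

\begin{thm}\label{thm:commit}
There is a commitment scheme for $\F^n$ with $O(\log\log n)$ rounds, length
$O(N)$, and $O\big(\ceil{\lambda/\log(N/n)}+t\log\log n\big)$ queries.
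\end{thm}
\begin{proof}
Let $c$ be a large constant. For bounded $n$ the trivial scheme suffices, so
assume that $n$ is large in terms of $c$. Start from $m_0=n$, which exceeds $ct$
by~\eqref{eq:t}. As long as $m_i>ct$, define
\[
r_i=\ceil{(m_i/t)^{1/3}},\qquad
Q_i=\min\Big(16^\lambda,\ 16\ceil{(N/m_i)^{1/20}}\Big),
\]
\[
T_i=\ceil{40\lambda/\log Q_i},\qquad m_{i+1}=(15t+2T_i)r_i^2 .
\]
Whenever $m_i\le n$ we have the following bounds, with constants independent of
$c$:
\[
m_i\le tr_i^3\le8m_i,\qquad Q_i=O\big((N/m_i)^{1/20}\big),\qquad
T_i=O\big(\ceil{\lambda/\log(N/m_i)}\big).
\]

\paragraph{The sizes shrink.} Since $\lambda\le t\log N$ and
$\log N\le(1+\log n)\log(N/n)$, we have $T_0=O(t\log n)$. Therefore
\[
m_1=O\big(t^{1/3}n^{2/3}\log n\big)=O\big(n^{5/6}\log n\big)\le n^{7/8}.
\]
If $ct<m_i\le n^{7/8}$, then $N/m_i\ge N^{1/8}$, and so $T_i=O(t)$. For $c$
large enough this gives
\[
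m_{i+1}/t=O\big((m_i/t)^{2/3}\big)\le(m_i/t)^{3/4}\le m_i/(2t).
\]
By induction $m_{i+1}\le m_i/2$ at every step, and we reach $m_L\le ct$ for some
$L=O(\log\log n)$.

\paragraph{Lemma~\ref{lem:step} applies.} For $i<L$, using $m_i\le n\le N$ and
$t=O(\sqrt n)$,
\[
2Q_i^6tr_i^2=O\big((N/m_i)^{3/10}\,t^{1/3}m_i^{2/3}\big)
=O\big(N^{3/10}\,n^{1/6}\,n^{11/30}\big)=O\big(N^{5/6}\big)\le N .
\]
So we may start from the trivial scheme for $\F^{m_L}$ and apply the lemma for
$i=L-1,\dots,0$, padding from $m_i$ to $tr_i^3$ each time.

\paragraph{The costs.} The resulting scheme has $3L$ rounds and makes
$2T_0+O(tL)+2m_L$ queries, as required. As the $m_i$ decrease geometrically, its
length is
\[
2m_L+\sum_{i<L}2Q_i^{10}tr_i^3=O\Big(\sum_{i\le L}\sqrt{Nm_i}\Big)=O(N).\qedhere
\]
\end{proof}

\section{The IOP for $\rics$}

In this section $(\Enc,\List)$ is the scheme of Theorem~\ref{thm:commit}.

\subsection{Proof of Theorem~\ref{thm:main}}
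We use the divisibility test of~\cite{GGPR}. Fix distinct
$\omega_1,\dots,\omega_n\in\F$ and let $Z(x)=\prod_i(x-\omega_i)$. For
$z\in\F^n$, let $a_z,b_z,c_z$ be the polynomials of degree less than $n$ whose
values at $\omega_i$ are $(Az)_i,(Bz)_i,(Cz)_i$. They depend linearly on $z$.
Viewing $h\in\F^n$ as a polynomial of degree less than $n$, set
\[
\Delta_{z,h}=a_zb_z-c_z-Zh .
\]
This polynomial has degree less than $2n$. The instance is satisfiable exactly
when $\Delta_{z,h}=0$ for some $z,h$ with $z_1=1$. Let
$J=\ceil{19\lambda/\log(N/(2n))}$.

\begin{algorithm}[H]
\caption{The IOP for $\rics$}\label{iop:rics}
\begin{algorithmic}[1]
\STATE \textbf{P:} Send $f_1,f_2$. The honest prover sends $\Enc(z),\Enc(h)$,
where $z_1=1$ and $\Delta_{z,h}=0$.
\STATE \textbf{V:} Send independent random $\zeta_1,\dots,\zeta_J\in\F$.
\STATE \textbf{P:} Send $\alpha_j,\beta_j\in\F$ for each $j$. The honest prover
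sends $a_z(\zeta_j),b_z(\zeta_j)$.
\STATE \textbf{P + V:} The verifier reads these $2J$ values. Both parties run the
opening on $f_1,f_2$ and the system in the unknowns $(z,h)$ that consists of
$z_1=1$ and, for every $j$,
\[
a_z(\zeta_j)=\alpha_j,\qquad b_z(\zeta_j)=\beta_j,\qquad
c_z(\zeta_j)+Z(\zeta_j)h(\zeta_j)=\alpha_j\beta_j .
\]
\end{algorithmic}
\end{algorithm}

The system is linear, since the $\alpha_j$ and $\beta_j$ are constants. The
honest pair $(z,h)$ solves it, so completeness is perfect. As $N\ge4n$, we have
$J=O(\ceil{\lambda/\log(N/n)})$, which is $O(t\log n)=O(n)$ just as for $T_0$
above. The bounds on rounds, queries and length now follow from
Theorem~\ref{thm:commit}.

\paragraph{Round-by-round soundness:} We declare the initial state doomed
exactly when the instance is unsatisfiable.

\begin{statefn}\label{st:rics}
After step 2, the state is doomed exactly when every
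$(z,h)\in\List(f_1)\times\List(f_2)$ with $z_1=1$ has
$\Delta_{z,h}(\zeta_j)\ne0$ for some $j$.
\end{statefn}

If the instance is unsatisfiable, then each of these at most $2^{18\lambda}$
polynomials is nonzero, and so vanishes at all the $\zeta_j$ with probability at
most $(2n/N)^J\le2^{-19\lambda}$. Hence State~\ref{st:rics} is doomed with
probability at least $1-2^{-\lambda}$.

After step 3 we use the initial state of the opening. Whatever values the prover
sends, a solution of the system has $z_1=1$ and $\Delta_{z,h}(\zeta_j)=0$ for
all $j$. So if State~\ref{st:rics} is doomed, then the next state is doomed as
well. \qed

\subsection{Proof of Theorem~\ref{thm:mz}}
Take $\F=\F_{q'}$ and $N=\max(q^3,\qenc^2)\ge8n$. The hypotheses give
$q'>2^\lambda\max(q,\qenc)^2$. In particular $q'>q^2$, and since $q'$ is a power
of $q$, we get $q'\ge q^3$. Thus $|\F|\ge\max(N,2^\lambda)$. Moreover,
\[
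\log(N/n)\ge\log(q/n^{1/3})\qquad\text{and}\qquad\log N\ge\log(\qenc/n^{1/3}).
\]
If $\lambda\le\sqrt n\log N$, the result now follows from
Theorem~\ref{thm:main}. Otherwise
$\big(\lambda/\log(\qenc/n^{1/3})\big)^2>n$. In this case the prover sends $z$
and the verifier checks it in full. This takes one round, $n$ queries and length
$n$, and has no soundness error. \qed

\subsection{Proof of Corollary~\ref{cor:iopp}}
Fix a linear isomorphism $\phi\colon\F^n\to\mathcal C$. The prover sends
$f_1,f_2$, which in the honest case are $\Enc(\phi^{-1}(f))$ and $\Enc(0)$. The
verifier sends $\ceil{10\lambda/\log(1/\eps)}$ independent random positions $i$
and reads $f$ at them. The parties then run the opening on the equations
$\phi(w_1)_i=f_i$. Completeness and the costs follow from
Theorem~\ref{thm:commit}. If the initial state is doomed, then each of the at
most $2^{9\lambda}$ members of $\List(f_1)$ satisfies these equations with
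probability at most $2^{-10\lambda}$. So the opening starts from a doomed state
with probability at least $1-2^{-\lambda}$. \qed

\begin{thebibliography}{CWYZ26}

\bibitem[ACFY24]{STIR} G.~Arnon, A.~Chiesa, G.~Fenzi and E.~Yogev.
STIR: Reed-Solomon proximity testing with fewer queries. CRYPTO 2024.

\bibitem[ACFY25]{WHIR} G.~Arnon, A.~Chiesa, G.~Fenzi and E.~Yogev.
WHIR: Reed-Solomon proximity testing with super-fast verification. EUROCRYPT 2025.

\bibitem[ACY23]{ACY} G.~Arnon, A.~Chiesa and E.~Yogev.
IOPs with inverse polynomial soundness error. FOCS 2023.

\bibitem[AHIV17]{AHIV} S.~Ames, C.~Hazay, Y.~Ishai and M.~Venkitasubramaniam.
Ligero: Lightweight sublinear arguments without a trusted setup. CCS 2017.

\bibitem[AS03]{AS} S.~Arora and M.~Sudan.
Improved low-degree testing and its applications. \emph{Combinatorica} 23(3), 2003.

\bibitem[BBHR18]{BBHR} E.~Ben-Sasson, I.~Bentov, Y.~Horesh and M.~Riabzev.
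Fast Reed-Solomon interactive oracle proofs of proximity. ICALP 2018.

\bibitem[BCIKS20]{BCIKS} E.~Ben-Sasson, D.~Carmon, Y.~Ishai, S.~Kopparty and S.~Saraf.
Proximity gaps for Reed-Solomon codes. FOCS 2020.

\bibitem[BCS16]{BCS} E.~Ben-Sasson, A.~Chiesa and N.~Spooner.
Interactive oracle proofs. TCC 2016-B.

\bibitem[BFRW25]{BFRW} B.~B\"unz, G.~Fenzi, R.~D.~Rothblum and W.~Wang.
TensorSwitch: Nearly optimal polynomial commitments from tensor codes.
Cryptology ePrint Archive 2025/2065.

\bibitem[BMMS25]{BMMS} A.~Baweja, P.~Mishra, T.~Mopuri and M.~Shtepel.
Query-optimal IOPPs for linear-time encodable codes.
Cryptology ePrint Archive 2025/1588.

\bibitem[CCH+19]{CCH} R.~Canetti, Y.~Chen, J.~Holmgren, A.~Lombardi, G.~N.~Rothblum,
R.~D.~Rothblum and D.~Wichs. Fiat-Shamir: From practice to theory. STOC 2019.

\bibitem[CWYZ26]{CWYZ} A.~Chiesa, G.~Weissenberg, E.~Yogev and K.~Z.~Zheng.
Affine combiners for Reed-Solomon proximity gaps. arXiv:2611.15128, 2026.

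\bibitem[Fre77]{Fre} R.~Freivalds.
Probabilistic machines can use less running time. IFIP Congress 1977.

\bibitem[FS26]{FS} M.~Frigo and a.~shelat. Polygero. 2026.
Cited as described in~\cite[Section 1.2]{CWYZ}.

\bibitem[GGPR13]{GGPR} R.~Gennaro, C.~Gentry, B.~Parno and M.~Raykova.
Quadratic span programs and succinct NIZKs without PCPs. EUROCRYPT 2013.

\bibitem[HKSS24]{HKSS} P.~Harsha, M.~Kumar, R.~Saptharishi and M.~Sudan.
An improved line-point low-degree test. FOCS 2024.

\bibitem[MZ25]{MZ} D.~Minzer and K.~Z.~Zheng.
Improved round-by-round soundness IOPs via Reed-Muller codes.
FOCS 2025. arXiv:2504.00346.

\bibitem[RR24]{RR} N.~Ron-Zewi and R.~D.~Rothblum.
Local proofs approaching the witness length. \emph{Journal of the ACM} 71(3), 2024.

\bibitem[RRR16]{RRR} O.~Reingold, G.~N.~Rothblum and R.~D.~Rothblum.
Constant-round interactive proofs for delegating computation. STOC 2016.

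\end{thebibliography}
\end{document}
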